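\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbbm{1}}
\newcommand{\I}{{\rm i}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dz}{\frac{dz}{2\pi\I}}
\newcommand{\dw}{\frac{dw}{2\pi\I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\alt}{alt}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A direct proof of the half-space Airy stat formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
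\maketitle

\begin{abstract}
We give a short proof of the finite-size and asymptotic multipoint formulas of Betea, Ferrari and
Occelli for stationary half-space last passage percolation with exponential weights. The integrated
distribution function of the stationary model is a finite Pfaffian, and their formula is a Schur
complement in it. One residue computation produces all the kernels and functions involved. No
auxiliary parameter and no analytic continuation are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background.}
Last passage percolation (LPP) is one of the few models of the Kardar--Parisi--Zhang class whose
stationary fluctuations are known exactly. In full-space the one-point law was found by
Baik--Rains~\cite{BR00}, see also Ferrari--Spohn~\cite{FS06}, and the limit process by
Baik--Ferrari--P\'ech\'e~\cite{BFP10}. In half-space the non-stationary model has a Pfaffian
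structure~\cite{BR01,Ra00,BoR05,BBCS18}. The stationary model was solved by Betea--Ferrari--Occelli,
first at one point~\cite{BFO20} and then at several points~\cite{BFO22}. They named the limit the
half-space Airy stat process.

The proof in~\cite{BFO22} starts from the correlation kernel of the Pfaffian Schur process. It passes
from geometric to exponential weights in a model with a second parameter $\beta$, removes the corner
weight by a shift, and continues the result analytically from $\beta>0$ to the stationary value
$\beta=-\alpha$. The continuation is the hard step, since several terms diverge and have to be
isolated and cancelled. The recent one-point results for other stationary half-space
models~\cite{Ze25,ZZ26,OZ26} also use analytic continuation. General initial data are now accessible
through the half-space KPZ fixed point~\cite{Zh24} and directed landscape~\cite{DZ26}, but we know of
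no second derivation of the stationary multipoint formula.

\paragraph{Main contribution.}
We reprove the two main theorems of~\cite{BFO22}, Theorems~2.3 and~2.6 there, for the full range of
parameters. They are Theorems~\ref{thm:finite} and~\ref{thm:limit} below. We work in the stationary
model throughout, in three steps.
\begin{enumerate}
\item The integrated distribution function $G$ is a finite Pfaffian. Its matrix is that of a
homogeneous model, with two more rows and columns. The non-decaying function responsible for the
divergences in~\cite{BFO22} appears only on a bounded interval.
\item A single identity, Lemma~\ref{lem:key}, inverts the underlying skew form. Linear algebra then
gives the finite-size formula.
\item The finite-size and limiting formulas are the same expression in different functions $A_k$. The
limit follows from one estimate on these functions, and convexity of $G$ takes care of the
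derivatives.
\end{enumerate}
The proof also shows that the inverse operators in both formulas exist. The outside inputs are the
RSK correspondence and the classical facts of Appendix~\ref{app}. No result
of~\cite{BFO20,BFO22,BFP10} is used. We do not revisit the further limit of~\cite{BFO22} to the
full-space process.

\paragraph{Relation to earlier work.}
The function $G$ is the one produced by the shift argument of~\cite{BR00,FS06,BFP10}; here we compute
it directly. Passing from a finite Pfaffian to a Fredholm Pfaffian by linear algebra is the method of
Tracy--Widom~\cite{TW98}, Rains~\cite{Ra00} and Borodin--Rains~\cite{BoR05}, and
Proposition~\ref{prop:elim}(a) is a case of the Pfaffian Eynard--Mehta theorem of~\cite{BoR05}. Our
skew form was inverted by Forrester--Rains~\cite{FR04} with skew-orthogonal polynomials. From
\cite{BFO20,BFO22} we borrow the observation that the kernel belongs to a homogeneous model with
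parameter $-\alpha$, the conjugation weights, and the cancellation by antisymmetry in the last step.

\paragraph{Outline.}
Section~\ref{sec:results} contains the model and the two theorems. They are proved in
Sections~\ref{sec:finite} and~\ref{sec:asym}. Appendix~\ref{app} lists the facts on Pfaffians that we
use.

\paragraph{Notations.}
$\Gamma_I$ is a counter-clockwise contour enclosing the points of $I$ and no other pole. For real
$c$, the wedge $\gamma_c$ runs from $c+e^{\I\pi/3}\infty$ through $c$ to $c+e^{-\I\pi/3}\infty$, and
the wedge $\gamma'_c$ runs from $c+e^{-2\I\pi/3}\infty$ through $c$ to $c+e^{2\I\pi/3}\infty$. The line
$\ell_c=c+\I\R$ is oriented upwards, and integrals over it are symmetric improper integrals. We write
$\ip{\cdot}{\cdot}$ for the bilinear integral pairing, ${}^t$ for transposition, and
$\mathbf 1=(1,\dots,1)$.

\section{Model and main results}\label{sec:results}

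\subsection{Stationary last passage percolation}

Fix $\alpha\in(-\frac12,\frac12)$. On $\{(i,j):1\le j\le i\}$ take independent weights
$\omega_{1,1}=0$ and
\[
\omega_{i,i}\sim{\rm Exp}(\tfrac12+\alpha),\quad \omega_{i,1}\sim{\rm Exp}(\tfrac12-\alpha)\quad(i>1),
\qquad \omega_{i,j}\sim{\rm Exp}(1)\quad(1<j<i).
\]
Let $L_{N,j}$ be the largest weight of an up-right path from $(1,1)$ to $(N,j)$ in this domain. Fix
$1\le j_1<\dots<j_m\le N$, put $n=N-1$ and $n_k=N-j_k$, and define
\begin{equation}\label{eq:G}
G(s)=\int_0^\infty\Pb\big(t+L_{N,j_k}\le s_k\text{ for all }k\big)\,dt
=\mathbb E\Big[\big(\min_k(s_k-L_{N,j_k})\big)_+\Big].
\end{equation}
The function $t\mapsto G(s+t\mathbf 1)$ is convex. If all $s_k>0$, the numbers $s_k-L_{N,j_k}$ are
almost surely distinct and non-zero, so differentiating under the expectation gives
\begin{equation}\label{eq:dG}
\Pb\Big(\bigcap_{k=1}^m\{L_{N,j_k}\le s_k\}\Big)=\sum_{k=1}^m\partial_{s_k}G(s).
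\end{equation}

\subsection{Finite-time multipoint distribution}

Fix $|\alpha|<\eta<\kappa<\frac12$ and $s_1,\dots,s_m>0$. Set
\begin{equation}\label{eq:A}
\phi(z)=\Big(\frac{\frac12+z}{\frac12-z}\Big)^{n},\qquad
A_k(x,z)=e^{-xz}\phi(z)(\tfrac12-z)^{n_k}.
\end{equation}
Everything below is built from $\alpha$, $s$ and the $A_k$. Let
\[
B_k(x,z)=\frac1{A_k(x,-z)},\qquad \tau(w)=\frac{A_1(s_1,-\alpha)}{A_1(s_1,w)},\qquad
\rho_w(z)=\frac{(z-\alpha)(z+w)}{2z(z-w)},
\]
so that here $B_k(x,z)=e^{-xz}\phi(z)(\frac12+z)^{-n_k}$. The antisymmetric kernel $K$ has $2\times2$
blocks $K^{kl}$, $1\le k,l\le m$, given by $K^{kl}_{21}(x,y)=-K^{lk}_{12}(y,x)$ and
\begin{equation}\label{eq:K}
\begin{aligned}
K^{kl}_{11}(x,y)&=-\int_{\gamma_\kappa}\dz\int_{\gamma'_{-\kappa}}\dw\,
 \frac{A_k(x,z)}{B_l(y,w)}\,\rho_w(z)\,\frac{w+\alpha}{2w},\\
K^{kl}_{12}(x,y)&=V^{kl}(x,y)-\int_{\gamma_\kappa}\dz\int_{\gamma'_\eta}\dw\,
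 \frac{A_k(x,z)}{A_l(y,w)}\,\frac{\rho_w(z)}{w-\alpha},\\
K^{kl}_{22}(x,y)&=E^{kl}(x,y)+\int\dz\int\dw\,\frac{B_k(x,z)}{A_l(y,w)}\,
 \frac1{z-w}\Big(\frac1{z+\alpha}+\frac1{w-\alpha}\Big).
\end{aligned}
\end{equation}
In $K_{22}$ the term with $1/(z+\alpha)$ is integrated over $\gamma_{-\eta}\times\gamma'_{-\kappa}$
and the other over $\gamma_\kappa\times\gamma'_\eta$. The single integrals are
\begin{equation}\label{eq:VE}
\begin{aligned}
V^{kl}(x,y)&=-\Id_{[k>l]}\int_{\ell_0}\dz\frac{A_k(x,z)}{A_l(y,z)},\\
E^{kl}(x,y)&=\int_{\ell_{-\eta}}\dz\frac{B_k(x,z)}{A_l(y,z)(z+\alpha)}
 +\int_{\ell_\eta}\dz\frac{B_k(x,z)}{A_l(y,z)(z-\alpha)}.
\end{aligned}
\end{equation}
We also need the functions
\begin{equation}\label{eq:g}
\begin{aligned}
g_1^k(x)&=\int_{\gamma_\kappa}\dz A_k(x,z)\frac{z+\alpha}{2z},&
g_2^k(x)&=\int_{\gamma_{-\eta}}\dz\frac{B_k(x,z)}{z-\alpha},\\
g_3^k(x)&=\int_{\gamma_\kappa}\dz\frac{A_k(x,z)}{z+\alpha},&
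g_4^k(x)&=\int_{\gamma_{-\eta}}\dz\frac{2z\,B_k(x,z)}{(z-\alpha)(z+\alpha)^2},\\
U^k(x)&=-\Id_{[k>1]}\int_{\ell_\eta}\dw\frac{A_k(x,w)\tau(w)}{w+\alpha},\qquad&
\mathsf e&=-\int_{\gamma_{-\eta}}\dz\frac{B_1(s_1,z)}{B_1(s_1,\alpha)(z-\alpha)^2},
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:h}
\begin{aligned}
h_1^k(x)&=g_4^k(x)+\int_{\gamma_{-\eta}}\dz\int_{\gamma'_{-\kappa}}\dw\,
 \frac{B_k(x,z)\tau(w)}{w^2-\alpha^2}\,\frac{z+w}{(z+\alpha)(z-w)}
 +\int_{\ell_{-\eta}}\dw\frac{B_k(x,w)\tau(w)}{w^2-\alpha^2}\,\frac{2w}{w+\alpha},\\
h_2^k(x)&=g_3^k(x)+\int_{\gamma_\kappa}\dz\int_{\gamma'_{-\kappa}}\dw\,
 \frac{A_k(x,z)\tau(w)}{w^2-\alpha^2}\,\rho_w(z).
\end{aligned}
\end{equation}

Let $\X=\bigcup_k\{k\}\times(s_k,\infty)$. Vectors are pairs $(a,b)$ of functions on $\X$,
$J(a,b)=(b,-a)$, and $K_s$ is the restriction of $K$ to $\X$. With the vectors
\[
\mathsf Y=(-g_1,g_2),\qquad \mathsf Q=(h_1,h_2),\qquad \mathsf U=(0,U)
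\]
we define
\begin{equation}\label{eq:Theta}
\Theta(s)=\pf(J-K_s)\Big[\mathsf e-\big\langle\mathsf Y,(1-J^{-1}K_s)^{-1}(\mathsf Q-\mathsf U)\big\rangle\Big].
\end{equation}

To specify the function space, we read off the following bounds on $\X$ from the positions of the
contours, for any fixed $c\in[0,\kappa]$:
\begin{equation}\label{eq:bounds}
\begin{gathered}
K_{11}=O(e^{-\kappa(x+y)}),\qquad K_{12}-V=O(e^{-\kappa x+\eta y}),\qquad K_{22}=O(e^{\eta(x+y)}),\\
V=O(e^{-c(x-y)}),\qquad g_1,h_2,U=O(e^{-\kappa x}),\qquad g_2,h_1=O(e^{\eta x}).
\end{gathered}
\end{equation}
For $V$ and $U$ one first moves the line to $\ell_c$ and $\ell_\kappa$. The line integrals that do not
converge absolutely are explicit exponentials. Now choose $\eta<\mu_m<\dots<\mu_1<\kappa$ and let
$\Delta$ act on the $k$th block as ${\rm diag}(e^{\mu_kx},e^{-\mu_kx})$. Taking
$c=(\mu_k+\mu_l)/2$ for $V^{kl}$, we see that $\Delta K\Delta$, $\Delta\mathsf Y$ and
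$\Delta^{-1}(\mathsf Q-\mathsf U)$ decay exponentially in every variable. The inverse
in~\eqref{eq:Theta} is taken on the space of vectors $v$ with $\Delta^{-1}v\in L^2$.

\begin{thm}\label{thm:finite}
Let $\alpha\in(-\frac12,\frac12)$, $1\le j_1<\dots<j_m\le N$ and $s_1,\dots,s_m>0$. Then
$1-J^{-1}K_s$ is invertible and $G(s)=\Theta(s)$. In particular
\[
\Pb\Big(\bigcap_{k=1}^m\{L_{N,j_k}\le s_k\}\Big)=\sum_{k=1}^m\partial_{s_k}\Theta(s).
\]
\end{thm}

The probability for $s_k=0$ follows by right-continuity.

\subsection{Asymptotic multipoint distribution}

Fix $\delta\in\R$, $u_1>\dots>u_m\ge0$ and $|\delta|<\eta<\kappa$. For $S\in\R^m$ let
$\Theta^\infty(S)$ be defined by \eqref{eq:K}--\eqref{eq:Theta} with $\alpha$, $s$ and $A_k$ replaced
by $\delta$, $S$ and
\begin{equation}\label{eq:Ainf}
A^\infty_k(x,z)=e^{z^3/3-u_kz^2-xz}.
\end{equation}

\begin{thm}\label{thm:limit}
The inverse in $\Theta^\infty(S)$ exists for every $S\in\R^m$, and $\Theta^\infty$ is real analytic.
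If $\alpha=\delta2^{-4/3}N^{-1/3}$ and $N-j_k=\lfloor u_k2^{5/3}N^{2/3}\rfloor$, then
\[
\lim_{N\to\infty}\Pb\Big(\bigcap_{k=1}^m\Big\{\frac{L_{N,j_k}-4N+4u_k(2N)^{2/3}}{2^{4/3}N^{1/3}}\le S_k\Big\}\Big)
=\sum_{k=1}^m\partial_{S_k}\Theta^\infty(S).
\]
\end{thm}

\subsection{Comparison with the original formulas}

We check that these are the formulas of~\cite{BFO22}, where $K$ is called $\breve{\mathsf K}$ in the
finite case and $\breve{\mathcal A}$ in the limit. In the finite case $\gamma_\kappa$ and
$\gamma'_{-\kappa}$ close to $\Gamma_{1/2}$ and $\Gamma_{-1/2}$, while $\gamma_{-\eta}$ and
$\gamma'_\eta$ also enclose the poles at $\pm\alpha$. In both cases, all objects other than
$E,h_1,h_2$ are then literally those of~\cite{BFO22}.\footnote{Up to one misprint. The finite-size
$\mathsf g_4$ is printed there with denominator $(\frac12-z)^{N-j_k}$. It should be
$(\frac12+z)^{N-j}$, as it is in~\cite{BFO20} and as the limiting $g_4$ of~\cite{BFO22} requires.}

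For the remaining three put $f(y)=A_1(y,-\alpha)$ and $r^{kl}_z(x,y)=B_k(x,z)/A_l(y,z)$.
In~\cite{BFO22} one has $E=E_0+E_1$, where for $x>y$
\[
E_0=-r_{-\alpha},\qquad E_1=-\int_{\gamma_\kappa}\dz\frac{2z\,r_z}{z^2-\alpha^2},
\]
and both are extended by antisymmetry. Furthermore
\begin{gather*}
h_1^k=g_4^k-\int_{s_1}^\infty(\widetilde K_{22}^{k1}+E_1^{k1})(\cdot,y)f(y)\,dy+\mathsf j^k,\qquad
h_2^k=g_3^k+\int_{s_1}^\infty\widetilde K_{12}^{k1}(\cdot,y)f(y)\,dy,\\
\mathsf j^k(x)=\Id_{[x>s_1]}\int_{s_1}^x(r^{k1}_\alpha+r^{k1}_{-\alpha})(x,y)f(y)\,dy .
\end{gather*}
Here $\widetilde K_{12}$ and $\widetilde K_{22}$ are $K_{12}-V$ and $K_{22}-E$ with all contours taken
to be $\gamma_\kappa\times\gamma'_{-\kappa}$ and $\gamma_{-\eta}\times\gamma'_{-\kappa}$ respectively.
The elementary integral $\mathsf j^k$ is printed there in evaluated form.

\begin{lem}
For both \eqref{eq:A} and \eqref{eq:Ainf}, these definitions agree with \eqref{eq:VE} and
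\eqref{eq:h}.
\end{lem}

\begin{proof}
Let $E_\pm=\int_{\ell_{\pm\eta}}\dz\frac{2z\,r_z}{z^2-\alpha^2}$, so that
$E_+-E_-=r_\alpha+r_{-\alpha}$. For $x>y$, straightening $\gamma_\kappa$ gives $E_1=E_+$. Since
$r^{lk}_z(y,x)=r^{kl}_{-z}(x,y)$, for $x<y$ we get $E_1=E_-$ and $E_0=r_\alpha$. In either case
$E_0+E_1=E_+-r_{-\alpha}$, which is \eqref{eq:VE}. Also
$E_1=E_-+\Id_{[x>y]}(r_\alpha+r_{-\alpha})$, so the terms with $E_1$ and $\mathsf j^k$ add up to
$-\int_{s_1}^\infty E_-^{k1}f\,dy$. Now \eqref{eq:h} follows from
$-\int_{s_1}^\infty f(y)A_1(y,w)^{-1}dy=\tau(w)/(w+\alpha)$, valid for $\Re w<-|\alpha|$. The exchange
of integrals is by Fubini's theorem, or by Plancherel's when $E_-$ converges only conditionally.
\end{proof}

\section{Finite-size analysis: proof of Theorem~\ref{thm:finite}}\label{sec:finite}

\subsection{Two finite Pfaffians}

We work on $[0,\infty)$ and set
\[
e_w(x)=e^{-wx},\qquad \theta=\phi(\alpha)e_\alpha,\qquad
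\e(x,y)=\sgn(y-x)e^{\alpha|x-y|},\qquad T(x,y)=\Id_{[x>y]}e^{-(x-y)/2}.
\]
Let $\psi_i=T^i\delta_0$, where $\delta_0$ is the unit mass at $0$. Thus
$\psi_i(x)=x^{i-1}e^{-x/2}/(i-1)!$ for $i\ge1$. Let $H$ be the span of $\psi_1,\dots,\psi_n$, together
with $\psi_0=\delta_0$ if $n$ is odd. Its dimension is even. Since $(\frac12+\partial)T$ is the
identity,
\begin{equation}\label{eq:Te}
T^de_w-(\tfrac12-w)^{-d}e_w\in{\rm span}(\psi_1,\dots,\psi_d)\qquad(w\ne\tfrac12).
\end{equation}

Think of $\psi_i$ as obtained by placing $\delta_0$ at level $N-i$ and applying $T$ once per level up
to level $N$. Let $\bar\psi_i$ be the result of the same procedure when we also multiply by
$\Id_{[0,s_k]}$ at each level $j_k$. Extend $\psi\mapsto\bar\psi$ linearly to $H$. Let $\bar\chi$ be
the result of this truncated procedure started at level $j_1$ from
\[
\chi=f\Id_{[0,s_1]},\qquad f(x)=A_1(x,-\alpha)=(\tfrac12-\alpha)^n(\tfrac12+\alpha)^{1-j_1}e^{\alpha x}.
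\]
All these functions are $O(e^{-\kappa x})$, so the following matrices, indexed by the basis of $H$,
are well defined:
\[
M_0=[\ip{\psi_a}{\e\psi_b}],\qquad M=[\ip{\bar\psi_a}{\e\bar\psi_b}].
\]

Finally consider half-space LPP on $\{2\le j\le i\}$ with ${\rm Exp}(\frac12-\alpha)$ weights on the
diagonal and ${\rm Exp}(1)$ weights elsewhere. Let $F(s)>0$ be the probability that the passage time
from $(2,2)$ to $(N,j_k)$ is at most $s_k$ for all $k$ with $j_k\ge2$.

\begin{prop}\label{prop:pf}
{\rm(a)} $F(s)=(\frac12-\alpha)^n\pf M$ and $1=(\frac12-\alpha)^n\pf M_0$.

{\rm(b)} Suppose $\psi\in H$ and $\varphi=\bar\chi-\bar\psi$ satisfy $\ip{\bar\psi'}{\e\varphi}=0$ for
all $\psi'\in H$. Then $G(s)=F(s)\ip{\varphi}{\theta}$.
\end{prop}

\begin{proof}
Extend the weights to a symmetric $N\times N$ matrix. Paths can be reflected in the diagonal, so this
does not change $L_{N,j}$. The RSK correspondence~\cite{Kn70,St99,BR01} is a bijection from symmetric
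matrices with non-negative integer entries to interlacing arrays $\lambda^1\prec\dots\prec\lambda^N$,
where $\lambda^j$ is a partition with at most $j$ parts. Under it, $\lambda^j_1$ is the last passage
time to $(N,j)$, $|\lambda^j|-|\lambda^{j-1}|$ is the $j$th row sum, and the trace is
$\alt\lambda^N=\lambda^N_1-\lambda^N_2+\cdots$. These statistics are continuous and homogeneous. By
Riemann sums, they therefore have the same joint distribution under Lebesgue measure on real matrices
and on real arrays.

By \eqref{eq:G}, $G$ is obtained by giving the corner weight Lebesgue measure, that is, rate $0$. The
density of the matrix is then
\[
(\tfrac14-\alpha^2)^n\exp\Big(-\alpha\,(\text{trace})+\alpha\,(\text{first row sum})
-\tfrac12(\text{all other row sums})\Big).
\]
Hence
\[
G(s)=(\tfrac14-\alpha^2)^n\int\prod_k\Id_{[\lambda_1^{j_k}\le s_k]}\;e^{\alpha\lambda^1_1}\,
e^{-\alpha\alt\lambda^N}\prod_{j=2}^N\Id_{[\lambda^{j-1}\prec\lambda^j]}\,
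e^{-(|\lambda^j|-|\lambda^{j-1}|)/2}\,d\lambda .
\]
The $j$th factor of the last product equals $\det[T(\lambda^j_a,\lambda^{j-1}_b)]_{a,b=1}^j$, with
$\lambda^{j-1}_j=0$. Integrate out the levels one at a time by Andr\'eief's identity. Each step applies
$T$ to the columns of a determinant and appends the column $T\delta_0$. The constraint at level $j_k$
multiplies all columns by $\Id_{[0,s_k]}$.

On reaching level $j_1$ the columns are $T^{j_1-1}e_{-\alpha},\psi_{j_1-1},\dots,\psi_1$. By
\eqref{eq:Te} we may replace the first of them by $(\frac12-\alpha)^{-n}f$. Reversing the order of
rows and columns at level $N$, we get
\[
G(s)=(\tfrac12-\alpha)^n\int_{0<x_1<\dots<x_N}
\det[\bar\psi_1(x_a),\dots,\bar\psi_n(x_a),\bar\chi(x_a)]_{a}\;\phi(\alpha)e^{-\alpha\alt x}\,dx,
\]
where $\alt x$ is the alternating sum starting from the largest point. The same computation for the
homogeneous model gives
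\[
F(s)=(\tfrac12-\alpha)^n\int_{0<x_1<\dots<x_n}
\det[\bar\psi_1(x_a),\dots,\bar\psi_n(x_a)]_{a}\;e^{\alpha\alt x}\,dx .
\]
If $n$ is odd, add the point $0$ and the column $\delta_0$ to both integrals. This changes neither of
them.

For an even number of points, $e^{\alpha\alt x}=\pf[\e(x_a,x_b)]$ by (P1) of Appendix~\ref{app}. So
de~Bruijn's identity (P2) gives the formula for $F$. Omitting the constraints gives the one for $M_0$.

For an odd number of points, adjoin a largest point $*$ with $\e(x,*)=\theta(x)$, and a column
$\delta_*$. By (P1) the Pfaffian of $\e$ is now $\phi(\alpha)e^{-\alpha\alt x}$. So $G$ is
$(\frac12-\alpha)^n$ times the Pfaffian of the form $\ip{\cdot}{\e\,\cdot}$ on the list
$(\bar\psi_a)_a,\bar\chi,\delta_*$. Replacing $\bar\chi$ by $\varphi$ does not change this Pfaffian,
and leaves $\ip{\varphi}{\theta}$ as the only non-zero entry in the row of $\varphi$. This proves (b).
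\end{proof}

\subsection{Inverting the skew form}

By Proposition~\ref{prop:pf}(a) we can define the antisymmetric kernel
$\Lambda(x,y)=\sum_{a,b}\psi_a(x)(M_0^{-1})_{ab}\psi_b(y)$. For a function $g$, $\Lambda g$ is the
unique element of $H$ such that
\begin{equation}\label{eq:Lambda}
\ip{\psi'}{\e\Lambda g}=\ip{\psi'}{g}\quad\text{for all }\psi'\in H.
\end{equation}
In particular $\Lambda\e\psi=\psi$ for $\psi\in H$. Direct integration shows that for $\Re z>|\alpha|$
\begin{equation}\label{eq:nu}
(z-\alpha)\,\e e_z=\nu_z,\qquad\text{where}\quad
\nu_z(x)=\frac{2ze^{-zx}-(z-\alpha)e^{\alpha x}}{z+\alpha}.
\end{equation}
The function $\nu_z$ is entire in $z$, with $\nu_0=e_{-\alpha}$ and $\nu_\alpha=e_\alpha$. For
$|\Re w|<\frac12$ define
\[
p_w=\oint_{\Gamma_{1/2}}\dz\,\phi(z)\rho_w(z)e_z+\Id_{[n\text{ odd}]}\delta_0\ \in H,\qquad
q_w(x)=\Id_{[x>0]}\oint_{\Gamma_{1/2,-\alpha,w}}\dz\frac{\phi(z)(z+w)e^{-zx}}{(z+\alpha)(z-w)}.
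\]

\begin{lem}\label{lem:key}
We have $\ip{\psi}{q_w}=0$ for all $\psi\in H$. Moreover
\begin{equation}\label{eq:key}
\e p_w=q_w-\phi(w)\nu_w
\end{equation}
on $(0,\infty)$, and also at $0$ if $n$ is odd. Consequently $\Lambda\nu_w=-p_w/\phi(w)$.
\end{lem}

\begin{proof}
For $v$ near $\frac12$, the Laplace transform $\ip{e_v}{q_w}$ is obtained by replacing $e^{-zx}$ with
$1/(z+v)$. The integrand is then $O(z^{-2})$ and its only pole outside the contour is $z=-v$. So
\[
\ip{e_v}{q_w}=\phi(-v)\,\frac{v-w}{(v-\alpha)(v+w)},
\]
which vanishes to order $n$ at $v=\frac12$. Hence $q_w$ annihilates $\psi_1,\dots,\psi_n$. It
annihilates $\delta_0$ by definition.

For \eqref{eq:key} we may assume $w\neq0$, by continuity. By \eqref{eq:nu}, $\e$ maps the first term
of $p_w$ to
\[
\oint_{\Gamma_{1/2}}\dz\,\phi(z)\,\frac{z+w}{2z(z-w)}\,\nu_z(x).
\]
The other poles of this integrand are $z=0$ and $z=w$, with residues $-\frac12e^{\alpha x}$ and
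$\phi(w)\nu_w(x)$. Since $\phi(\infty)=(-1)^n$, its integral over a large circle is
$q_w(x+)-\frac12(-1)^ne^{\alpha x}$. The displayed integral therefore equals
\[
q_w(x+)-\phi(w)\nu_w(x)+\Id_{[n\text{ odd}]}e^{\alpha x}.
\]
For $x>0$ the last term is cancelled by $(\e\delta_0)(x)=-e^{\alpha x}$. For $x=0$ and $n$ odd it is
cancelled by $q_w(0+)=\phi(\infty)=-1$, while $(\e\delta_0)(0)=0$. This proves \eqref{eq:key}. Applying
$\Lambda$ gives the last claim.
\end{proof}

We now move between level $N$ and the levels $j_k$ using
\[
D_k=(\tfrac12+\partial)^{n_k},\qquad R_k=T^{n_k},\qquad W_{kl}=\Id_{[k>l]}T^{j_k-j_l}.
\]
Here $D_k$ acts on $(0,\infty)$, so $D_k\delta_0=0$. We have $D_ke_z=(\frac12-z)^{n_k}e_z$, and
$R_k^te_z=(\frac12+z)^{-n_k}e_z$ for $\Re z>-\frac12$. Hence
\begin{equation}\label{eq:pq}
\begin{aligned}
p_w^k(x)&:=D_kp_w(x)=\oint_{\Gamma_{1/2}}\dz A_k(x,z)\rho_w(z),\\
q_w^k(x)&:=R_k^tq_w(x)=\oint_{\Gamma_{1/2,-\alpha,w}}\dz\frac{B_k(x,z)(z+w)}{(z+\alpha)(z-w)}.
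\end{aligned}
\end{equation}
Both are analytic and bounded in the strip $|\Re w|\le\kappa$. Comparing integrands
with~\eqref{eq:g},
\begin{equation}\label{eq:gpq}
p^k_\alpha=g_1^k,\qquad q^k_\alpha=g_2^k,\qquad
\frac{p^k_\alpha-p^k_{-\alpha}}{2\alpha}=g_3^k,\qquad \frac{q^k_\alpha-q^k_{-\alpha}}{2\alpha}=g_4^k,
\end{equation}
where the quotients are derivatives if $\alpha=0$.

\begin{prop}\label{prop:kernel}
As kernels on $(0,\infty)^2$, apart from values at jumps,
\begin{equation}\label{eq:Kop}
K^{kl}_{11}=D_k\Lambda D_l^t,\qquad K^{kl}_{12}=D_k\Lambda\e R_l-W_{kl},\qquad
K^{kl}_{22}=R_k^t(\e-\e\Lambda\e)R_l .
\end{equation}
For $\Re w=\eta$ their Laplace transforms in the second variable satisfy
\begin{equation}\label{eq:Lap}
K^{kl}_{12}e_w=-\frac{p_w^k}{(w-\alpha)A_l(0,w)}-\Id_{[k>l]}\frac{A_k(\cdot,w)}{A_l(0,w)},\qquad
K^{kl}_{22}e_w=\frac{q_w^k}{(w-\alpha)A_l(0,w)} .
\end{equation}
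\end{prop}

\begin{proof}
Since $2we_w=(w+\alpha)\nu_w+(w-\alpha)e_{-\alpha}$, Lemma~\ref{lem:key} gives
\[
\Lambda e_w=-\frac{w+\alpha}{2w}\,\frac{p_w}{\phi(w)}+\frac{w-\alpha}{2w}\,\Lambda e_{-\alpha},
\]
an identity of rational functions of $w$. For $y>0$ we have
$\Lambda(x,y)=\oint_{\Gamma_{-1/2}}\dw e^{wy}(\Lambda e_w)(x)$, because
$\ip{\psi_b}{e_w}=(\frac12+w)^{-b}$. The second term has no pole at $-\frac12$ and drops out. Applying
$D_k$ in $x$ and $D_l$ in $y$ gives $K_{11}^{kl}$.

Next we show that the other two operators in \eqref{eq:Kop} have the transforms \eqref{eq:Lap}. By
\eqref{eq:Te}, $R_le_w=(\frac12-w)^{-n_l}e_w+\psi$ with $\psi$ in the span of
$\psi_1,\dots,\psi_{n_l}$. So \eqref{eq:nu} and Lemma~\ref{lem:key} give
\[
\Lambda\e R_le_w=\psi-\frac{p_w}{(w-\alpha)A_l(0,w)},\qquad
(\e-\e\Lambda\e)R_le_w=\frac{q_w}{(w-\alpha)A_l(0,w)} .
\]
If $k\le l$ then $D_k\psi=0$. If $k>l$ then $D_kR_l=W_{kl}$, so
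$D_k\psi=W_{kl}e_w-A_k(\cdot,w)/A_l(0,w)$. This gives \eqref{eq:Lap}.

It remains to invert \eqref{eq:Lap}, that is, to integrate against $e^{wy}$ along $\ell_\eta$. The
first formula gives $K_{12}^{kl}$ of \eqref{eq:K} upon bending $\ell_\eta$ into $\gamma'_\eta$. In the
second, insert \eqref{eq:pq} and split
\[
\frac{z+w}{(z+\alpha)(w-\alpha)}=\frac1{z+\alpha}+\frac1{w-\alpha}.
\]
The first term has no pole in the strip $|\Re w|\le\kappa$, so there we move $w$ to $\ell_{-\kappa}$.
The residues at $z=w$ of the two terms then make up $E^{kl}$. What is left is the double integral in
$K_{22}^{kl}$.
\end{proof}

\subsection{From finite to Fredholm Pfaffians}

From now on $D\psi=(D_k\psi)_k$ is a function on $\X$, $Rb=\sum_kR_kb_k$ for a function $b$ on $\X$,
and $W=(W_{kl})$ is a nilpotent operator on such functions. We regard $\chi$ as sitting at level
$j_1$, below $s_1$. Thus $R\chi=R_1\chi$, while $W\chi=(W_{k1}\chi)_k$ and
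$K\chi=(K^{k1}_{12}\chi,K^{k1}_{22}\chi)_k$ are restricted to $\X$.

Let $\xi_k$ be the piece removed at level $j_k$ in the construction of $\bar\psi$. Then
$\xi_k=D_k\psi-\sum_{l<k}W_{kl}\xi_l$ on $(s_k,\infty)$, and $\bar\psi=\psi-R\xi$. The same reasoning
applies to $\bar\chi$. Hence
\begin{equation}\label{eq:bar}
\bar\psi=\psi-R(1+W)^{-1}D\psi,\qquad \bar\chi=R\chi-R(1+W)^{-1}W\chi .
\end{equation}
We will use the following consequence twice:
\begin{equation}\label{eq:dual}
(1+W^t)a=R^tg\quad\Longrightarrow\quad \ip{D\psi'}{a}=\ip{\psi'-\bar\psi'}{g}\quad\text{for all }\psi'\in H.
\end{equation}
All pairings below converge absolutely, since $|\alpha|<\mu_k<\kappa$.

\begin{prop}\label{prop:elim}
{\rm(a)} $\pf(J-K_s)=F(s)$. In particular $J-K_s$ is invertible.

{\rm(b)} $G(s)=F(s)\big[\ip{g_2^1}{\chi}+\ip{\mathsf Y}{(J-K_s)^{-1}K\chi}\big]$.
\end{prop}

\begin{proof}
(a) By \eqref{eq:Kop}, $J-K_s=J_0-Z\Lambda Z^t$, where
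\[
J_0=\begin{pmatrix}0&1+W\\-1-W^t&-R^t\e R\end{pmatrix},\qquad Z\psi=(D\psi,-R^t\e\psi).
\]
The kernel $J^{-1}J_0-1$ is strictly triangular in a suitable order of the $2m$ components, so
$\det(J^{-1}J_0)=1$. Since $\Lambda$ has finite rank, (P3) gives
\[
\det(1-J^{-1}K_s)=\det\big[\ip{\psi_a}{\e\psi_b}-\ip{Z\psi_a}{J_0^{-1}Z\psi_b}\big]\big/\det M_0 .
\]
Let $\psi,\psi'\in H$ and $(a,b)=J_0^{-1}Z\psi$. The first row of $J_0$ gives $Rb=\psi-\bar\psi$. The
second row then gives $(1+W^t)a=R^t\e\bar\psi$. By \eqref{eq:dual},
\[
\ip{Z\psi'}{(a,b)}=\ip{\psi'-\bar\psi'}{\e\bar\psi}+\ip{\psi'}{\e(\psi-\bar\psi)}
=\ip{\psi'}{\e\psi}-\ip{\bar\psi'}{\e\bar\psi}.
\]
So the matrix in the numerator is $M$, and $\pf(J-K_s)^2=\det M/\det M_0=F(s)^2>0$. The Pfaffian is
continuous in $s$ and tends to $1$ as all $s_k\to\infty$. It therefore equals $F(s)$.

(b) Let $(a,b)=(J-K_s)^{-1}K\chi$, and put
\[
\psi=\Lambda\big(D^ta+\e R(b+\chi)\big)\in H,\qquad \varphi=R(b+\chi)-\psi .
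\]
By \eqref{eq:Kop}, the two rows of the equation for $(a,b)$ read
\[
(1+W)b=D\psi-W\chi,\qquad (1+W^t)a=-R^t\e\varphi .
\]
The first row and \eqref{eq:bar} give $\varphi=\bar\chi-\bar\psi$. The definition of $\psi$ and
\eqref{eq:Lambda} give
\begin{equation}\label{eq:psi}
\ip{\psi'}{\e\varphi}=-\ip{D\psi'}{a}\qquad(\psi'\in H).
\end{equation}
By the second row and \eqref{eq:dual}, the right side equals $\ip{\psi'-\bar\psi'}{\e\varphi}$. Hence
$\ip{\bar\psi'}{\e\varphi}=0$, and Proposition~\ref{prop:pf}(b) applies.

Lemma~\ref{lem:key} at $w=\alpha$ says that $\theta=q_\alpha-\e p_\alpha$ and $\ip{\psi}{q_\alpha}=0$.
Using \eqref{eq:psi} and \eqref{eq:gpq} we conclude that
\[
\ip{\varphi}{\theta}=\ip{R(b+\chi)}{q_\alpha}+\ip{p_\alpha}{\e\varphi}
=\ip{g_2^1}{\chi}+\ip{g_2}{b}-\ip{g_1}{a}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

It remains to compute the integrals against $\chi$ in Proposition~\ref{prop:elim}(b). Since
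$f(x)=1/B_1(x,\alpha)$,
\[
\ip{g_2^1}{\chi}=\oint_{\Gamma_{1/2,\alpha}}\dz\frac1{(z-\alpha)^2}
\Big[\frac{B_1(0,z)}{B_1(0,\alpha)}-\frac{B_1(s_1,z)}{B_1(s_1,\alpha)}\Big]=\mathsf e .
\]
Indeed, the first term is $O(z^{-2})$ and has all its poles inside the contour.

Next, $\chi(y)=\int_{\ell_\eta}\dw\frac{f(s_1)e^{ws_1}}{w+\alpha}e_w(y)$ for $0<y\neq s_1$. So
\eqref{eq:Lap} and Plancherel's theorem give
\[
K_{12}^{k1}\chi=U^k-\int_{\ell_\eta}\dw\frac{\tau(w)\,p_w^k}{w^2-\alpha^2},\qquad
K_{22}^{k1}\chi=\int_{\ell_\eta}\dw\frac{\tau(w)\,q_w^k}{w^2-\alpha^2}.
\]
Move both lines to $\ell_{-\kappa}$. By \eqref{eq:pq} and \eqref{eq:h}, the integrals over
$\ell_{-\kappa}$ are $h_2^k-g_3^k$ and $h_1^k-g_4^k$; the single integral in $h_1^k$ comes from the
pole $z=w$ in $q_w^k$. By \eqref{eq:gpq} and $\tau(-\alpha)=1$, the poles at $w=\pm\alpha$ contribute
$g_3^k+c_*g_1^k$ and $g_4^k+c_*g_2^k$. Here $c_*=(\tau(\alpha)-1)/(2\alpha)$, or $c_*=\tau'(0)$ if
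$\alpha=0$. Therefore
\[
K\chi=(U-h_2-c_*g_1,\ h_1+c_*g_2)=c_*\mathsf Y-J(\mathsf Q-\mathsf U).
\]
As $J-K_s$ is antisymmetric, $\ip{\mathsf Y}{(J-K_s)^{-1}\mathsf Y}=0$. Proposition~\ref{prop:elim}
now reads $G(s)=\Theta(s)$, and \eqref{eq:dG} finishes the proof.\qed

\section{Asymptotic analysis: proof of Theorem~\ref{thm:limit}}\label{sec:asym}

Put $\sigma=2^{4/3}N^{1/3}$. Then $\sigma^3=16N$, $\alpha=\delta/\sigma$ and
$n_k=\lfloor u_k\sigma^2/2\rfloor$. Let $x_k=4N-u_k\sigma^2$ and $s_k=x_k+\sigma S_k$, and define
\[
A_k^N(X,\zeta)=2^{n_k}A_k(x_k+\sigma X,\zeta/\sigma),\qquad B^N_k(X,\zeta)=1/A_k^N(X,-\zeta).
\]
Give a superscript $N$ to the objects \eqref{eq:K}--\eqref{eq:Theta} built from $\delta$, $S$ and
$A_k^N$.

For large $N$ we may apply Theorem~\ref{thm:finite} with the constants $\eta/\sigma$, $\kappa/\sigma$,
$\mu_k/\sigma$. Substitute $x=x_k+\sigma X$ in the $k$th block and divide the contour variables by
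$\sigma$. If $\Omega$ acts on the $k$th block as ${\rm diag}(\sigma^{-1/2}2^{-n_k},\sigma^{1/2}2^{n_k})$,
homogeneity of the integrands gives
\[
\sigma K=\Omega K^N\Omega,\qquad \mathsf Y=\sigma^{-1/2}\Omega\mathsf Y^N,\qquad
\mathsf Q-\mathsf U=\sigma^{1/2}\Omega^{-1}(\mathsf Q^N-\mathsf U^N),\qquad \mathsf e=\sigma\mathsf e^N .
\]
Since $dx=\sigma\,dX$ and $\Omega J\Omega=J$, we obtain
\begin{equation}\label{eq:scaled}
\sigma^{-1}G(s)=\Theta^N(S),\qquad F(s)=\pf(J-K^N_S).
\end{equation}

\begin{lem}\label{lem:est}
We have $A_k^N\to A_k^\infty$ pointwise. For fixed real $c$ and $X_0$ there is a constant $C$ such that
the following holds for large $N$ and $X,Y\ge X_0$.

{\rm(a)} On $\gamma_c$, $|A_k^N(X,\zeta)|+|B_k^N(X,\zeta)|\le Ce^{-cX-|\zeta|}$.

{\rm(b)} For $\zeta=c+\I t$, the ratios $A_k^N(X,\zeta)/A_l^N(Y,\zeta)$ with $k>l$, and
$B_k^N(X,\zeta)/A_l^N(Y,\zeta)$ with $u_k+u_l>0$, are at most $Ce^{-c(X-Y)}/(1+t^2)$ in modulus.
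\end{lem}

\begin{proof}
Write $z=\zeta/\sigma$ and $H_0(z)=\log\frac{1+2z}{1-2z}-4z=\frac{16}3z^3+O(z^5)$. Then
\begin{equation}\label{eq:log}
\log A_k^N(X,\zeta)=-X\zeta+nH_0(z)+n_k\big(\log(1-2z)+2z\big)+O(|z|).
\end{equation}
For $B_k^N$ the third term is replaced by $-n_k(\log(1+2z)-2z)$. Taylor expansion gives the pointwise
limit.

(a) We have $H_0'(z)=16z^2/(1-4z^2)$, so for $t>0$
\[
\frac d{dt}\Re H_0(te^{\pm\I\pi/3})=-\frac{16t^2(1+2t^2)}{1+4t^2+16t^4}\le-\min(t,1)^2 .
\]
Let $\zeta=c+re^{\pm\I\pi/3}$ and $\bar r=\min(r,\sigma)$. Integrating, and using $n\ge\sigma^3/32$, we
get $n\Re H_0(z-c/\sigma)\le-r\bar r^2/96$. On all wedges $\gamma_b$ with $|b|\le\frac18$,
\[
|H_0'(z)|\le C\min(|z|,1)^2,\qquad |\log(1\mp2z)\pm2z|\le C|z|\min(|z|,1).
\]
So the shift by $c/\sigma$ and the last two terms of \eqref{eq:log} contribute at most
$C(1+r)(1+\bar r)$. Also $\Re(-X\zeta)\le-cX+Cr$. The real part of \eqref{eq:log} is thus at most
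\[
-cX-r\bar r^2/96+C(1+r)(1+\bar r).
\]
For large $\sigma$ this is at most $-cX-|\zeta|+C'$. The same bound holds for $B_k^N$.

(b) Each ratio equals $e^{-(X-Y)\zeta}$ times a function
$e^{\lambda z}(1-2z)^{-d}(1+2z)^{-d'}$, where $\lambda$ is real, $d,d'\ge0$, and
$d+d'\ge c_1\sigma^2$ for some $c_1>0$. This function converges at $t=0$, so it is bounded there. At
general $t$ its modulus is that at $t=0$ times a factor at most
\[
(1+t^2/\sigma^2)^{-(d+d')/2}\le(1+c_1t^2/2)^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
\emph{Convergence of the ingredients.} The map $w\mapsto-w$ sends $\gamma'_c$ to $\gamma_{-c}$ and turns
$1/A_l^N$ and $1/B_l^N$ into $B_l^N$ and $A_l^N$. So Lemma~\ref{lem:est}(a) controls all wedge
integrals in \eqref{eq:K}--\eqref{eq:h}, whose rational factors grow at most polynomially.
Part~(b) controls all line integrals except those with $u_k=u_l=0$. In those, $k=l$ and
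$B_k^N(X,\zeta)/A_k^N(Y,\zeta)=e^{-(X-Y)\zeta}$ does not depend on $N$.

By dominated convergence, all kernels and functions converge pointwise to their limiting versions, and
\eqref{eq:bounds} holds uniformly in $N$. After conjugation by $\Delta$, the vectors therefore converge
in $L^2$ and the kernel converges in Hilbert--Schmidt norm. By (P3) the Fredholm Pfaffians converge to
$F^\infty(S):=\pf(J-K^\infty_S)$.

\emph{Analyticity and invertibility.} In the limiting objects, translate the $k$th block by $S_k$, so
that the underlying space no longer depends on $S$. Then $S$ enters only through factors
$e^{-S_kz}$, $e^{S_lw}$ and $e^{\pm\delta S_1}$. The limiting integrands have at least Gaussian decay.
The only exceptions are the line integrals with $u_k=u_l=0$, where the two factors involving the
contour variable cancel. So the kernel, the vectors, $\mathsf e$ and $F^\infty$ are entire functions of
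$S$, and \eqref{eq:bounds} holds locally uniformly in $S\in\mathbb C^m$.

By \eqref{eq:scaled}, $t\mapsto F^\infty(S+t\mathbf 1)$ is non-negative and non-decreasing. By
\eqref{eq:bounds} it tends to $1$ as $t\to\infty$. A zero would force it to vanish on a half-line and
hence identically. So $F^\infty>0$ on $\R^m$, the operator $1-J^{-1}K_S^\infty$ is invertible, and
$\Theta^\infty$ is real analytic. The inverses at finite $N$ converge in norm, which gives
$\Theta^N(S)\to\Theta^\infty(S)$ for every $S\in\R^m$.

\emph{Derivatives.} By \eqref{eq:scaled} and \eqref{eq:dG}, the function
$t\mapsto\Theta^N(S+t\mathbf 1)$ is convex, and its derivative at $0$ is the probability in the
theorem. If differentiable convex functions converge pointwise to a differentiable function, then
their derivatives converge~\cite[Theorem~25.7]{Ro70}. This completes the proof.
\end{proof}

\begin{rem}
Convexity also shows that no mass escapes, so that the limits are the finite-dimensional distributions
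of a process. It suffices to take $m=1$. Since $\Theta^\infty$ is non-negative, non-decreasing and
convex, its derivative tends to $0$ at $-\infty$. As $S\to\infty$, the bounds \eqref{eq:bounds} hold
uniformly, so the Pfaffian tends to $1$ and the scalar product to $0$. The residue at $z=\delta$ gives
$\mathsf e=S+O(1)$. Hence $\Theta^\infty(S)/S\to1$, and by convexity the derivative tends to $1$.
\end{rem}

\appendix
\section{On Pfaffians}\label{app}

\paragraph{(P1)} If an antisymmetric $2r\times2r$ matrix has entries $v_aw_b$ for $a<b$, its Pfaffian
is $\prod_{i=1}^rv_{2i-1}w_{2i}$. To see this, subtract $v_1/v_2$ times the second row and column from
the first, and use induction.

\paragraph{(P2)} (de Bruijn~\cite{dB55}.) For an antisymmetric kernel $\e$ on a totally ordered
measure space, and whenever the integrals converge absolutely,
\[
\int_{x_1<\dots<x_{2r}}\det[\varphi_b(x_a)]\,\pf[\e(x_a,x_b)]\,dx=\pf[\ip{\varphi_a}{\e\varphi_b}].
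\]
We use it for Lebesgue measure with atoms added at $0$ and $*$.

\paragraph{(P3)} Consider kernels on a finite union of half-lines that are $O(e^{-c(x+y)})$ for some
$c>0$. For an antisymmetric $2\times2$ matrix kernel $K$ of this type,
\[
\pf(J-K)=\sum_{r\ge0}\frac{(-1)^r}{r!}\int\pf[K(x_a,x_b)]_{a,b=1}^r\,dx_1\cdots dx_r,
\]
and Fredholm determinants are defined by the analogous series. By Hadamard's inequality these series
converge. They are continuous under pointwise convergence with a uniform bound of the same type. The
Pfaffian is unchanged by $K\mapsto\Delta K\Delta$ when $\Delta$ is diagonal and $\Delta J\Delta=J$, and
$\pf(J-K)^2=\det(1-J^{-1}K)$; see \cite[Section~8]{Ra00} or \cite[Appendix~B]{OQR17}. By Fredholm's
theory~\cite{Fr03}, the determinant is multiplicative, it reduces to an ordinary determinant for
kernels of finite rank, and it is non-zero exactly when the operator is invertible on $L^2$.

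\end{document}
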